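\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\cC{\mathcal C}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\tr{\operatorname{tr}}
\begin{document}

\begin{center}
{\LARGE\bf Center conditions: weighted pull-backs and Hilbert modular centers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study differential equations of degree $d$ that are pulled back by a polynomial map whose components have arbitrary degrees $m$ and $n$. We determine exactly when they form a generically reduced irreducible component of the center variety. This happens for all large $d$ with $\gcd(m,n)\mid d+1$, and for $m=n$ it strengthens a theorem of Zare. We then show that pull-backs and Liouvillian equations do not exhaust the components: a Hilbert modular surface gives a real polynomial center of neither kind.
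\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Write $\Omega^1_d$ for the vector space of 1-forms on $\C^2$ whose coefficients are polynomials of degree at most $d$. A point $p$ is a \emph{center} of $\omega\in\Omega^1_d$ if $\omega=U\,dH$ near $p$, where $U$ is a holomorphic unit and $H$ has a non-degenerate critical point at $p$. The pairs $(\omega,p)$ with $p$ a non-degenerate zero of $\omega$ form a smooth variety. Inside it, the centers form the \emph{center variety} $\cC(d)$. This is the subscheme defined by the Bautin ideal, which is generated by the obstructions to a formal Morse first integral. The closure of its projection to $\Omega^1_d$ is denoted by $\cM(d)$. The center problem asks for the irreducible components of these spaces.

H. Dulac \cite{Du} solved it for $d=2$. In every degree, Hamiltonian equations form a component by Yu. Ilyashenko \cite{Il}, and logarithmic equations form components by H. Movasati \cite{Mo}. L. Gavrilov and Movasati \cite{GM} found explicit smooth points on one of the latter. Y. Zare \cite{Za} added a third family.

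\begin{theo}[Zare]\label{zare}
Let $n\ge2$, $a\ge1$ and $d=an+n-1$. The forms $F^*\alpha$, with $\alpha\in\Omega^1_a$ and $F:\C^2\to\C^2$ polynomial of degree at most $n$, are dense in an irreducible component of $\cM(d)$.
\end{theo}

There are analogues for the projective plane, by Zare and S. Tanab\'e \cite{ZT}, and for Abel equations, by Gavrilov \cite{G2}. Theorem \ref{zare} gives no new component when $d+1$ is prime. It does not cover reversible equations, which are pulled back by $(x,y^2)$, and it does not say whether the component is reduced.

Throughout the paper we fix
\[
1\le m\le n,\qquad n\ge2,\qquad N:=d+1\ge m+n .
\]
Give the coordinates $u,v$ of the target the degrees $m,n$, and consider
\begin{gather*}
F=(R,S),\qquad R\in\C[x,y]_{\le m},\quad S\in\C[x,y]_{\le n},\\
W=\{\alpha=A\,du+B\,dv\mid \deg A\le N-m,\ \deg B\le N-n\}.
\end{gather*}
(For $N<m+n$ every such $\alpha$ would be exact.) Then $F^*\alpha\in\Omega^1_d$. A non-degenerate zero $p$ of $F^*\alpha$ with $\alpha(F(p))\ne0$ is a center, since a local first integral of $\alpha$ pulls back. We call it a \emph{tangency center}. Let $\cP=\cP(m,n,d)$ be the closure in $\cC(d)$ of the set of these pairs $(F^*\alpha,p)$. Let $\sigma(k)$ be the number of monomials $u^iv^j$ of degree at most $k$.

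\begin{theo}\label{main}
The variety $\cP(m,n,d)$ is a generically reduced irreducible component of $\cC(d)$ if and only if
\begin{equation}\label{A}
\begin{gathered}
N=m+n,\quad\text{or}\\
N\ge2n\text{ and }N=im+jn\text{ has at least two solutions in integers }i,j\ge0 .
\end{gathered}
\end{equation}
Its dimension is
\begin{equation}\label{dim}
\sigma(N-m)+\sigma(N-n)-\sigma(m)-\sigma(n)+\tbinom{m+2}2+\tbinom{n+2}2 .
\end{equation}
If \eqref{A} holds and moreover
\begin{equation}\label{B}
N\equiv0\text{ or }m\pmod n\qquad\text{and}\qquad N\equiv0\text{ or }n\pmod m,
\end{equation}
then the projection of $\cP(m,n,d)$ is dense in an irreducible component of $\cM(d)$.
\end{theo}

Condition \eqref{A} holds for every multiple $N\ge2\operatorname{lcm}(m,n)$ of $\gcd(m,n)$. For $m=n$ we recover Theorem \ref{zare}, together with reducedness. For $(m,n)=(1,2)$, conditions \eqref{A} and \eqref{B} hold for all $d\ge2$. So reversible equations form a reduced component in every degree. For the full family of degree $d$, this confirms a conjecture of Jarrah, Laubenbacher and Romanovski \cite{JLR}.

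The next question is whether components of these kinds are all there is. A conjecture usually attributed to H. \.Zo\l\k{a}dek says that every polynomial center has a Liouvillian first integral or is an algebraic pull-back; see \cite{Zo,CS,GL} for these two mechanisms.

\begin{defi}\label{apb}
A center $(\omega,p)$ is an \emph{algebraic pull-back} if $\omega\wedge F^*\alpha=0$ near $p$, where $\alpha$ is a holomorphic germ with $\alpha(0)\ne0$, and $F:(\C^2,p)\to(\C^2,0)$ is a holomorphic germ of generic rank two whose components are algebraic functions.
\end{defi}

This includes all tangency centers and all rationally or algebraically reversible centers. The conjecture is false.

\begin{theo}\label{modular}
There is a real polynomial 1-form $\omega$, of some degree $d_0$, with a center $p\in\R^2$ surrounded by closed orbits, such that $\omega$ has no Liouvillian first integral and $(\omega,p)$ is not an algebraic pull-back. For every $d\ge d_0$, the very general point of any irreducible component of $\cC(d)$ through $(\omega,p)$ is likewise neither Liouvillian integrable nor an algebraic pull-back.
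\end{theo}

Three points are left open. For each $(m,n)$, finitely many $N$ of the form $im+jn$ fail \eqref{A}, and for them we do not decide whether $\cP$ is a non-reduced component or not a component. Without \eqref{B} we make no claim about $\cM(d)$, since the centers of another family might escape to infinity. Finally, we do not compute $d_0$.

As in \cite{Il,Mo,Za}, we specialize to an integrable equation. The new step is to replace a tangent vector $\eta$ by the 2-form $\eta\wedge\omega$, and to solve the linearized center problem for \emph{all} 2-forms of the same degree. This larger problem has no extra solutions at a suitable form $G\,dS$. Semicontinuity then applies, and higher Melnikov functions are not needed.

In \S1 we compute the tangent space of $\cC(d)$ along $\cP$ in terms of syzygies of $\alpha$. In \S2 we determine these syzygies and prove Theorem \ref{main}. In \S3 we give an application to limit cycles. In \S4 we prove the monodromy statement used in \S1. In \S5, which is independent of \S\S1--4, we prove Theorem \ref{modular}.

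\section{Weighted pull-back of differential equations}

\emph{Generic} means in a non-empty Zariski open set. On the source, $x,y,dx,dy$ have degree 1, so $\Omega^1_d$ consists of the 1-forms of degree at most $N$. On the target, $du,dv,\partial_u,\partial_v$ have degrees $m,n,-m,-n$, so $W$ consists of the 1-forms of degree at most $N$. A hat denotes the leading homogeneous part.

\subsection{Tangent space}\label{tangent}

For a 1-form $\omega$ and a function $K$ put
\[
\nabla K=dK\wedge\omega-K\,d\omega .
\]
At a center $p$, write $\omega=U\,dH$ with $H=XY$ in local coordinates. Then
\begin{equation}\label{local}
\nabla(UK)=U^2\,dK\wedge dH=U^2(XK_X-YK_Y)\,dX\wedge dY .
\end{equation}
Call a 2-form $\theta$ \emph{exact at $p$} if $\theta=\nabla K$ for a formal series $K$ at $p$. By \eqref{local}, this means that $\theta/(U^2dX\wedge dY)$ contains no monomial $(XY)^k$. Equivalently,
\begin{equation}\label{period}
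\int_{\delta_t}\frac{\theta}{U^2\,dH}\equiv0,
\end{equation}
where $\delta_t\subset\{H=t\}$ is the vanishing cycle.

A non-degenerate zero moves holomorphically with the form, so we regard the Zariski tangent space $T$ of $\cC(d)$ at $(\omega,p)$ as a subspace of $\Omega^1_d$. We have $\eta\in T$ if and only if $\omega+\epsilon\eta$ has a formal first integral $H+\epsilon H_1$ modulo $\epsilon^2$. This equation reads $\eta\wedge\omega=\nabla(UH_1)$. Hence
\begin{equation}\label{T}
T=\{\eta\in\Omega^1_d\mid \eta\wedge\omega\text{ is exact at }p\}.
\end{equation}

Let $\cT'$ be the set of triples $(F,\alpha,p)$ with $\alpha(F(p))\ne0$ and $(F^*\alpha)(p)=0$. Given $p$, $q$ and $\alpha$ with $\alpha(q)\neq0$, the equations $F(p)=q$ and $\alpha(q)\circ dF(p)=0$ are four independent affine conditions on $F$. So $\cT'$ is smooth and irreducible, of the same dimension as the space of pairs $(F,\alpha)$.

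Let $\cT\subset\cT'$ be the open set where the zero $p$ is non-degenerate. It is non-empty, as $\alpha=dv$ shows. Then $\cP$ is the closure of the image of
\[
\tau:\cT\to\cC(d),\qquad (F,\alpha,p)\mapsto(F^*\alpha,p),
\]
and so it is irreducible. At a generic triple, $d\tau$ has rank $\dim\cP$. Therefore \emph{$\cP$ is a generically reduced component if and only if $T=\operatorname{Im}d\tau$ at a generic triple.}

Near a point where $\alpha\ne0$, the operator $\nabla$ of $\alpha$ is surjective. So every pull-back $F^*\gamma$ of a polynomial 2-form is exact at a tangency center.

\subsection{A special foliation}

A generic $F$ has the following properties.
\begin{enumerate}
\item[(a)] $\hat R$ and $\hat S$ are coprime, and the leading parts of $R$, $S$ and $R+S$ are squarefree.
\item[(b)] $S$ has $(n-1)^2$ distinct critical values. At its critical points, $dR\ne0$ and the Hessian of $S$ is non-zero on $\ker dR$.
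\item[(c)] Every non-zero linear combination of $R$ and $S$ has finitely many critical points.
\end{enumerate}
For $m<n$, (c) follows from (a). For $m=n$, only finitely many members of the pencil have a leading part with a multiple root, and a curve of critical points would force the part of degree $n-1$ to vanish at such a root.

By (a), $F$ and $\hat F=(\hat R,\hat S)$ are finite of degree $mn$, and the leading part of $F^*\gamma$ is $\hat F^*\hat\gamma$. Choose a homogeneous basis $e_0=1,e_1,\dots,e_{mn-1}$ of the free $\C[\hat R,\hat S]$-module $\C[x,y]$. By induction on the degree it is also a basis over $\C[R,S]$, and
\begin{equation}\label{basis}
\deg\sum e_kF^*f_k=\max_k(\deg e_k+\deg f_k).
\end{equation}
We have $\deg e_k\ge1$ for $k\ge1$, with equality for some $k$ because $n\ge2$.

Let $\tr$ denote the average of a function or form over the fibers of $F$. It commutes with $d$ and with multiplication by pull-backs. It sends polynomial forms to pull-backs of polynomial forms. Put $dR\wedge dS=J\,dx\wedge dy$ and $D=\{J=0\}$.

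\begin{lem}\label{fold}
The polynomial $J$ is squarefree. A generic point of any component of $F(D)$ has exactly one preimage on $D$, and $F$ has a fold there.
\end{lem}

\begin{proof}
Along each component of $D$ we have $dS+\lambda\,dR=0$, where the rational function $\lambda$ is non-constant by (c). So a generic point of $D$ is a critical point of a generic member $S+\lambda R$ of the pencil. By (b), this member has non-degenerate critical points with distinct values.

Non-degeneracy gives $dJ\ne0$ at our point. As $F|_D$ is generically an immersion, the point is a fold. The value $\lambda$ is determined by the tangent line of $F(D)$ at the image. Two preimages on $D$ would thus be critical points of the same $S+\lambda R$ with the same value.
\end{proof}

Suppose that $N-n=im+jn$ with $i,j\ge0$. Let $p$ be a critical point of $S$, and add constants to $F$ so that $F(p)=0$. Put
\[
g=\prod_{a=1}^{i}(u-c_a)\prod_{a=i+1}^{i+j}(u+v-c_a),\qquad G=F^*g,
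\]
with $c_a\neq0$. Then $\deg g=N-n$ and $(F,g\,dv,p)\in\cT$. For $\omega=G\,dS$ we have
\[
\nabla K=G^2\,d(K/G)\wedge dS .
\]

\begin{prop}\label{special}
Let the $c_a$ be small and generic, and let $\omega=G\,dS$. Every polynomial 2-form that is exact at $p$ equals $\nabla K+F^*\gamma$ for a polynomial $K$ and a polynomial 2-form $\gamma$.
\end{prop}

The proof is given in \S4.

\subsection{Relatively exact 2-forms}

\begin{prop}\label{exact}
Suppose that $N-n=im+jn$ with $i,j\ge0$. At a generic triple of $\cT$, every polynomial 2-form $\theta$ of degree at most $2N$ that is exact at $p$ can be written
\[
\theta=\nabla K+F^*\gamma,\qquad \deg K\le N,\quad\deg\gamma\le2N .
\]
\end{prop}

\begin{proof}
We begin with the triple of Proposition \ref{special}. Write $\theta=\nabla K+F^*\gamma$ with $\deg K$ minimal, and suppose that $\deg K>N$. Comparing terms of degree $\deg K+N$ shows that $\hat G^2d(\hat K/\hat G)\wedge d\hat S$ is a pull-back by $\hat F$. Let $K'$ be $\hat K$ minus its average over the fibers of $\hat F$. Then $d(K'/\hat G)\wedge d\hat S=0$.

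The function $K'/\hat G$ is homogeneous of some degree $e>0$. Contraction with the Euler field gives $(K'/\hat G)^n=c\,\hat S^e$ with $c\in\C$. Since $\hat S$ is squarefree, $K'\in\hat G\,\C[\hat S]$. Hence $\hat K=\hat F^*f$ for a homogeneous polynomial $f$. Replacing $K$ by $K-F^*f$ contradicts minimality. So $\deg K\le N$, and then $\deg\gamma\le2N$.

For an arbitrary triple, let $E$ be the space of 2-forms of degree at most $2N$ that are exact at $p$. Let $E'\subset E$ be the space of forms $\nabla K+F^*\gamma$ with the stated bounds. The function $\dim E'$ is lower semicontinuous on $\cT$.

By \eqref{local}, the operator induced by $\nabla$ on $k$-jets at $p$ has constant rank on $\cT$. So the space $E_k$ of forms of degree at most $2N$ whose $k$-jet lies in its image is the kernel of a map of vector bundles. Also $E=\bigcap E_k$. Hence $\dim E=\min_k\dim E_k$ is upper semicontinuous. Since $E=E'$ at one point of the irreducible variety $\cT$, equality holds generically.
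\end{proof}

\subsection{Computing the tangent space}

\begin{defi}
For $\kappa\ge1$, let $Z_\kappa$ be the space of pairs $(K,\beta)$, consisting of a polynomial and a polynomial 1-form on the target, such that
\[
\beta\wedge\alpha=K\,d\alpha,\qquad \deg K,\ \deg\beta\le N-\kappa .
\]
We call them \emph{syzygies}. The \emph{trivial} elements of $Z_\kappa$ are the pairs $(i_V\alpha,-i_Vd\alpha)$, where $V$ is a polynomial vector field of degree at most $-\kappa$.
\end{defi}

Up to notation, this is T. Suwa's equation for first order unfoldings \cite{Su}. Define a linear map $\Lambda$ on $W\oplus\bigoplus_{k\ge1}Z_{\deg e_k}$ by
\[
\Lambda\big(\beta,(K_k,\beta_k)_k\big)=F^*\beta+\sum_{k\ge1}\big(d(e_kF^*K_k)-e_kF^*\beta_k\big).
\]

\begin{theo}\label{tangentspace}
At a generic triple, $\Lambda$ is an injection into $T$. The image of $d\tau$ is the image of the subspace where all the syzygies are trivial. If $N-n=im+jn$ with $i,j\ge0$, then $\Lambda$ is onto $T$.
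\end{theo}

\begin{proof}
Let $\eta$ be a value of $\Lambda$, and put $K=\sum_{k\ge1}e_kF^*K_k$. Then
\begin{equation}\label{wedge}
\eta\wedge\omega=F^*(\beta\wedge\alpha)+\nabla K,
\end{equation}
so $\eta\in T$ by \eqref{T}.

We claim that a polynomial $K$ of degree at most $N$ is a pull-back whenever $\nabla K$ is. This is an open condition on $\alpha$, so it suffices to check it for $\alpha=dv$. There $d(K-\tr K)\wedge dS=0$. As the generic fiber of $S$ is irreducible, $K-\tr K\in\C[S]$, which proves the claim. If $\eta=0$, then \eqref{wedge} and the claim give $K_k=0$ for all $k\geq1$. Since the $e_k$ form a basis, $\beta$ and the $\beta_k$ vanish as well.

By \eqref{basis}, the variations of $F$ are the sums $\sum_{k\ge0}e_k\,V_k\circ F$ with $\deg V_k\le-\deg e_k$. By Cartan's formula, the corresponding variation of $F^*\alpha$ is
\[
\sum_{k\ge0}\big(d(e_kF^*i_{V_k}\alpha)+e_kF^*i_{V_k}d\alpha\big).
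\]
The term with $k=0$ lies in $F^*W$, which is the space obtained by varying $\alpha$. This proves the second assertion.

Finally let $\eta\in T$. Proposition \ref{exact} gives $\eta\wedge\omega=\nabla K+F^*\gamma$ with $\deg K\le N$. The form $\xi=dK-\eta$ has degree at most $N$ and satisfies
\begin{equation}\label{xi}
\xi\wedge F^*\alpha=K\,F^*d\alpha-F^*\gamma .
\end{equation}
The right side vanishes on $D$. At a generic point of each component of $D$ we have $\omega\ne0$, and $dR,dS$ are multiples of $\omega$. Thus $\xi\wedge dR$ and $\xi\wedge dS$ vanish on $D$.

As $J$ is squarefree, $\xi=P\,dR+Q\,dS$ with polynomials $P,Q$. Since $\deg(dR\wedge dS)=m+n$, their degrees are at most $N-m$ and $N-n$. By \eqref{basis} we can write $K=\sum e_kF^*K_k$ and $\xi=\sum e_kF^*\beta_k$, with $K_k$ and $\beta_k$ of degree at most $N-\deg e_k$. The coefficient of $e_k$ in \eqref{xi} shows that $(K_k,\beta_k)$ is a syzygy for $k\ge1$. So $\eta$ is a value of $\Lambda$, with $\beta=dK_0-\beta_0$.
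\end{proof}

\section{Syzygies of a generic equation}

Write $\alpha=A\,du+B\,dv$ and $d\alpha=\rho\,du\wedge dv$. For generic $\alpha$, the polynomial $\rho$ is generic of degree at most $N-m-n$. So $C=\{\rho=0\}$ is a smooth reduced curve, possibly empty.

Adding $df$ to $\alpha$, with $\deg f\le N$, does not change $\rho$. It changes $A$ by an arbitrary polynomial of degree at most $N-m$, and similarly for $B$. A generic $\alpha$ therefore has the following properties.
\begin{enumerate}
\item[(i)] $A$ and $B$ have no common zero on $C$.
\item[(ii)] At each place of $C$ at infinity, $A$ has the largest pole order among the polynomials of degree at most $N-m$.
\item[(iii)] If $A$ agrees on a component of $C$ with a polynomial of degree less than $N-m$, then so does every polynomial of degree at most $N-m$. The same holds for $B$ and $N-n$.
\end{enumerate}
In this section a \emph{solution} is a pair $i,j\ge0$ with $N=im+jn$. It is \emph{mixed} if $i,j\ge1$.

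\begin{lem}\label{trivial}
If \eqref{A} holds and $\alpha$ is generic, then all elements of $Z_\kappa$ are trivial, for every $\kappa\ge1$.
\end{lem}

\begin{proof}
Let $(K,\beta)\in Z_\kappa$ with $\beta=P\,du+Q\,dv$. By (i) there is a regular function $h$ on $C$ with $P=hA$ and $Q=hB$ on $C$. By (ii), $h$ is bounded at infinity, so it is constant on each component.

We show that $h=0$. Otherwise, by (iii), there is an irreducible factor $\rho_1$ of $\rho$ such that each monomial of degree $N-m$ or $N-n$ is congruent modulo $\rho_1$ to a polynomial of lower degree. Taking leading parts, we get:
\begin{equation}\label{divides}
\hat\rho_1\text{ divides every monomial of degree $N-m$ or $N-n$.}
\end{equation}
If $N=m+n$, then $\rho$ is constant and has no such factor. Two cases remain.

\emph{Case $2n\le N<m+2n$.} Here $N=2n$. Indeed, either some solution has $j=2$, or both $j=0$ and $j=1$ occur, and in both situations $m$ divides $N-2n$. So $v$ has degree $N-n$. But $\rho\in\C[u]$, so $\hat\rho_1$ is a multiple of $u$. This contradicts \eqref{divides}.

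\emph{Case $N\ge m+2n$.} Now $\rho$ is generic in a linear system containing $1,u,v$. It is irreducible by Bertini's theorem, so $\rho_1=\rho$. If no solution is mixed, then $N=km=ln$, and the coprime monomials $u^{k-1}$ and $v^{l-1}$ contradict \eqref{divides}.

Otherwise $\hat\rho$ is a generic combination of the monomials $u^{i-1}v^{j-1}$, taken over the mixed solutions. By \eqref{divides} it is a monomial, so there is exactly one mixed solution $(i,j)$. A second solution has the form $(k,0)$ or $(0,l)$.
\begin{itemize}
\item For $(k,0)$, \eqref{divides} gives $j=1$. Then $m\mid n$, and $(i-n/m,2)$ is another mixed solution.
\item For $(0,l)$, \eqref{divides} gives $i=1$. Then $m=n$, and $(2,j-1)$ is another mixed solution.
\end{itemize}
Both are contradictions.

Thus $h=0$, and $\rho$ divides $P$ and $Q$. So $\beta=-i_Vd\alpha$ for a polynomial field $V=r\partial_u+s\partial_v$, and then $K=i_V\alpha$. It remains to bound $\deg V$.

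If there is a mixed solution, then $\deg d\alpha=N$, and hence $\deg V\le-\kappa$. If there is none, then $N=km=ln$, and $\hat A,\hat B$ are non-zero multiples of $u^{k-1},v^{l-1}$. Suppose that $\deg V>-\kappa$. The leading terms of $K=Ar+Bs$ must then cancel, which forces $\deg r\ge\deg B=N-n$. This is impossible, because $Q=-\rho r$ has degree less than $N-n$.
\end{proof}

\begin{lem}\label{nontrivial}
Suppose that there is a solution but \eqref{A} fails. For generic $\alpha$, the space $Z_1$ has a non-trivial element.
\end{lem}

\begin{proof}
If the solution $(i,j)$ is unique, then
\begin{equation}\label{top}
\hat\alpha=u^iv^j\Big(a\frac{du}u+b\frac{dv}v\Big),\qquad(a,b)\ne(0,0).
\end{equation}
Otherwise $N<2n$, $m\mid n$, and the solutions are $(i,1)$ and $(i+n/m,0)$. The substitution $v\mapsto v+\lambda u^{n/m}$ preserves degrees. It changes the coefficient of $u^{i+n/m-1}du$ by $\lambda(a+bn/m)$, where $a,b$ are the coefficients belonging to $(i,1)$. So we may again assume \eqref{top}.

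Put $V=bu\partial_u-av\partial_v$ and $c=ib-ja$. Then $i_V\hat\alpha=0$ and $i_Vd\hat\alpha=c\hat\alpha$. Hence
\[
(i_V\alpha,\ c\alpha-i_Vd\alpha)\in Z_1 .
\]
If this syzygy were trivial, we would have $c\alpha=i_{V-V'}d\alpha$ with $\deg V'<0$. The right side is non-zero, so $c\ne0$ and $\rho$ divides $\alpha$. But $c\ne0$ gives $d\hat\alpha\ne0$, so $\deg\rho=N-m-n>0$. This contradicts (i).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Under \eqref{A} some solution has $j\ge1$. Theorem \ref{tangentspace} and Lemma \ref{trivial} then give $T=\operatorname{Im}d\tau$.

If \eqref{A} fails and there is a solution, then Theorem \ref{tangentspace} and Lemma \ref{nontrivial} give $T\ne\operatorname{Im}d\tau$, because some $e_k$ has degree 1. If there is no solution, all forms in $\cP$ lie in $\Omega^1_{d-1}$. Their polynomial multiples in $\Omega^1_d$ give a larger irreducible family, so $\cP$ is not a component.

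The dimension of $\cP$ is $\dim W=\sigma(N-m)+\sigma(N-n)$ plus the number of parameters in the fields $V_k$ with $k\ge1$. All the $V_k$ together have $\binom{m+2}2+\binom{n+2}2$ parameters, of which $\sigma(m)+\sigma(n)$ belong to $V_0$. This gives \eqref{dim}.

Now assume \eqref{A} and \eqref{B}. We claim that $\hat\omega=\hat F^*\hat\alpha$ vanishes only at the origin. Vanishing at a given point $[x:y]\in\mathbb P^1$ is a linear condition on $\hat\alpha$.
\begin{itemize}
\item If $\hat R\hat S=0$ there, then $d\hat F$ is invertible by (a) and Euler's identity. By \eqref{B}, $\hat\alpha$ can be non-zero on each punctured axis. So the condition is non-trivial.
\item If $\hat R\hat S\ne0$ there, then by \eqref{A} the forms of degree $N$ span the cotangent space at the image. So the condition has codimension $\operatorname{rank}d\hat F$. This is at least 1, and equals 2 outside a finite subset of $\mathbb P^1$.
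\end{itemize}
The claim follows by counting dimensions. Consequently, every zero of a form close to $\omega$ is close to a zero of $\omega$.

The zeros of a generic $\alpha$ avoid $C\cup F(D)$. So $d\omega\ne0$ at their preimages, and no nearby form has a center close to them. Every other zero $p$ of $\omega$ gives a point of $\cT'$. For generic $(F,\alpha)$ all these points are generic, since $\cT'$ is irreducible of the same dimension as the space of pairs. At each of them the germs of $\cC(d)$ and $\cP$ coincide. So $\cM(d)$ agrees near $\omega$ with the projection of $\cP$.
\end{proof}

Under \eqref{A}, the map $\tau$ is a submersion at a generic triple. Hence every holomorphic deformation of $F^*\alpha$ in $\Omega^1_d$ that keeps one tangency center has the form $F_\epsilon^*\alpha_\epsilon$, with $F_\epsilon$ and $\alpha_\epsilon$ holomorphic in $\epsilon$.

\section{Limit cycles}

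The \emph{cyclicity} of a real center is the largest number of limit cycles that can bifurcate from it within degree $d$. The lower bound in \cite{Za} has size $d^2+d-O(\sqrt d)$ when $d+1$ has a divisor close to $\sqrt{d+1}$. Unequal weights remove this arithmetic restriction.

\begin{prop}
Under \eqref{A}, $\cP$ contains a real center of cyclicity at least $(d+1)(d+2)-\dim\cP-1$. For every large $d$ one can choose $(m,n)$ so that this number is $d^2+d+O(\sqrt d)$.
\end{prop}

\begin{proof}
The real triples whose first integral has definite Hessian form a non-empty open subset of $\cT(\R)$. It is Zariski dense, so it contains a generic triple. By \eqref{period} and \eqref{T}, the first Melnikov functions $\int_{\delta_t}\eta/U$ of real $\eta\in\Omega^1_d$ then form a space of dimension $c=\dim\Omega^1_d-\dim\cP$. In any interval $(0,t_0)$, some member of this space of analytic functions has $c-1$ sign changes. These give $c-1$ limit cycles.

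Write $N=s^2+r$ with $0\le r\le2s$. Let $k$ be the least positive integer with $j:=k^2+r-3(s-k)\ge0$. Then $j\le2k+1$ and $k=O(N^{1/4})$. Put $m=s-k$ and $n=m+1$. We get
\[
N=im+jn,\qquad i=m+2k+3-j>n .
\]
So $(i-n,j+m)$ is a second solution, and \eqref{A} holds for large $N$. Since $N-m^2=O(N^{3/4})$, formula \eqref{dim} gives
\[
\dim\cP=N^2/m^2+m^2+O(\sqrt N)=2N+O(\sqrt N).\qedhere
\]
\end{proof}

\section{Picard--Lefschetz theory}

We now prove Proposition \ref{special}. Let $\theta$ be a polynomial 2-form that is exact at $p$. Subtracting $\tr\theta$, we may assume that $\tr\theta=0$. We must show that $\theta=\nabla K$ for a polynomial $K$. Consider the Gelfand--Leray form
\[
\varpi_t=\frac{\theta}{G^2\,dS}\qquad\text{on }\{S=t\}.
\]
By \eqref{period}, $\int_{\delta_t}\varpi_t=0$ for small $t$. Let $L_a$ be the lines that make up $\{g=0\}$.

\subsection{Monodromy of the residues}

The next argument is in the spirit of C. Christopher's treatment of the moment problem \cite{Ch}.

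\begin{lem}\label{res}
For generic $t$, all residues of $\varpi_t$ on the affine curve $\{S=t\}$ vanish.
\end{lem}

\begin{proof}
By (b) and the Morse lemma with a parameter, there are coordinates $X,Y$ at $p$ in which $S=X^2+Y^2$ and $R$ is an invertible function of $X$. Then $X$ and $t=v$ are local coordinates on the target, and $L_a$ is a graph $X=x_a(t)$.

Fix a small $r>0$, and then $0<\epsilon\ll r^2$. For $c_a=0$ we have $x_a(t)=O(t)$, so $t-x_a(t)^2$ has exactly one zero in $|t|<\epsilon$, and it is simple. The same holds for small $c_a$. This zero $t_a$ vanishes only for $c_a=0$, so the $t_a$ are distinct for generic small $c_a$.

Separating even and odd parts in $Y$, write
\[
\varpi_t=\Big(\frac{\phi_0(X,t)}Y+\phi_1(X,t)\Big)\frac{dX}{g^2},\qquad Y=\sqrt{t-X^2},
\]
with $\phi_0,\phi_1$ holomorphic for $|X|\le r$ and $|t|<\epsilon$. For very small $t$, the cycle $\delta_t$ projects to a loop that surrounds $\pm\sqrt t$ and none of the $x_a(t)$. So $\phi_1$ does not contribute to the integral, and the residue theorem gives
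\[
\frac1{2\pi i}\int_{|X|=r}\frac{\phi_0\,dX}{Yg^2}
=\sum_a\operatorname*{Res}_{X=x_a(t)}\frac{\phi_0\,dX}{Yg^2}
=\sum_a\frac{\varrho_a(t)}{\sqrt{t-x_a(t)^2}} .
\]
Here the $\varrho_a$ are meromorphic in $|t|<\epsilon$, and the left side is holomorphic there. Continuation around $t_a$ changes the sign of the $a$-th root only. Hence $\varrho_a\equiv0$. So $\varpi_t$ has equal residues at the two points $(x_a(t),\pm Y)$, which lie in one fiber of $F$.

The covering $F^{-1}(L_a)\to L_a$ is connected. Indeed, $F^{-1}(L_a)$ is a generic fiber of $R$ or of $R+S$, and its projective closure is smooth by (a). The line $L_a$ is simply connected and meets $F(D)$ transversally at generic points. By Lemma \ref{fold}, the monodromy group is generated by transpositions. Being transitive, it is the full symmetric group.

By analytic continuation, the residues at all $mn$ points of a generic fiber over $L_a$ are therefore equal. Their sum is zero because $\tr\theta=0$.
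\end{proof}

\subsection{Constructing the primitive}

We use the following classical result. Its monodromy part is in \cite{Il}, and its statement on relatively exact forms is \cite[Theorem 1.2]{G1}.

\begin{theo}\label{ilya}
Let $S$ have degree $n\ge2$, a squarefree leading part and $(n-1)^2$ distinct critical values. If a polynomial 1-form has zero integral over the cycles vanishing at one critical point, then it equals $df+h\,dS$ with $f,h\in\C[x,y]$.
\end{theo}

\begin{proof}[Proof of Proposition \ref{special}]
The generic fiber of $S$ is a smooth affine curve over $\C(S)$, on which $G$ has simple zeros. Choose a regular function $K_1$ on it such that $d(K_1/G)$ has the same double poles as $\varpi_t$. By Lemma \ref{res}, the difference is regular. After multiplication by a polynomial in $S$, it is the restriction of a polynomial 1-form with zero integral over $\delta_t$. Theorem \ref{ilya} now gives
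\[
c(S)\,\theta=\nabla K
\]
with $K\in\C[x,y]$ and $c\ne0$ a polynomial in one variable.

It remains to remove $c$. Every fiber of $S$ is reduced, is smooth at infinity, and has at most one singular point, which is a node. By B\'ezout's theorem it is irreducible, unless $n=2$ and it consists of two lines through $p$. The polynomial $G$ vanishes on no component of a fiber, and $G(p)\ne0$. So $\{S=t_0\}\setminus\{G=0\}$ is connected for every $t_0$.

If $c(t_0)=0$, then $K/G$ is a constant $\lambda$ on this set. Hence $S-t_0$ divides $K-\lambda G$. Since $\nabla G=0$ and $\nabla$ is $\C[S]$-linear, we can cancel the factor $S-t_0$ from $c(S)$. Induction on $\deg c$ finishes the proof.
\end{proof}

\section{Hilbert modular centers}

Our example is obtained by pulling back the foliation of a flat $\mathbb P^1$-bundle by a section that is tangent to it at one point. Such transversely projective foliations are studied in \cite{LP}. They appear as the alternative to pull-backs from surfaces in a conjecture of \cite{CLLPT} on foliations in higher dimension.

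\subsection{Equivariant functions}

Explicit plane models of Hilbert modular foliations were first given in \cite{MP}. We use the one found by G. Cousin \cite[Th\'eor\`eme 1.1]{Co}. Let $\HH$ be the upper half plane.

\begin{theo}[Cousin]\label{cousin}
There is an irreducible lattice $\Gamma\subset PSL_2(\R)^2$, a finite extension of $PSL_2(\mathbb Z[\sqrt3])$, such that $\HH^2/\Gamma$ is rational. In suitable birational coordinates $x,y$, one of its two modular foliations, say $dz_1=0$, is given by the real form
\[
-12y(1+3y)(3x-y)\,dx+\big[(10-18x)y^2-9x(18x-5)y-9x^2(9x-2)\big]dy .
\]
\end{theo}

Every $\Gamma$-invariant meromorphic function on $\HH^2$ is rational in $x,y$, by \cite{BB}. Since $\Gamma$ is irreducible, its first projection is injective and has dense image in $PSL_2(\R)$. Through it, $\Gamma$ acts faithfully on $\mathbb P^1$ and has no finite orbit. We allow ourselves a M\"obius change of the coordinate on $\mathbb P^1$. Fix a Zariski open set $\cU\subset\C^2$ that is identified with an open subset of $\HH^2/\Gamma$ over which $\HH^2$ is unramified.

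Call a non-constant meromorphic function $\Phi$ on $\HH^2$ \emph{equivariant} if $\Phi(\gamma z)=\gamma\Phi(z)$ for all $\gamma\in\Gamma$. An example is $z_1$. Call a point $z^0$ over $p\in\cU$ \emph{free} if $\Phi$ is holomorphic at $z^0$ and $\Phi(z^0)$ has trivial stabilizer. The last condition excludes only countably many values. We regard $\Phi$ near $z^0$ as a function of $(x,y)$ near $p$.

\begin{lem}\label{rigid}
Let $z^0$ be free. Every branch at $(p,p)$ of an algebraic curve in $\C^2\times\C^2$ that is contained in $\{\Phi(q)=\Phi(q')\}$ lies in the diagonal. In particular, no branch at $p$ of the level curve of $\Phi$ is algebraic.
\end{lem}

\begin{proof}
Normalizing the curve, we get a smooth connected algebraic curve $E$, a point $o\in E$, and morphisms $\pi_1,\pi_2:E\to\cU$ that send $o$ to $p$. Lift them to maps $f_1,f_2:\tilde E\to\HH^2$ of the universal cover, with $f_1(\tilde o)=f_2(\tilde o)=z^0$. They are equivariant for homomorphisms $r_1,r_2$ from the deck group to $\Gamma$.

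The identity $\Phi\circ f_1=\Phi\circ f_2$ holds near $\tilde o$, hence everywhere. Evaluating it at $\ell\tilde o$, for a deck transformation $\ell$, gives $r_1(\ell)\Phi(z^0)=r_2(\ell)\Phi(z^0)$. Since $z^0$ is free, $r_1=r_2$.

We conclude by an argument of Borel and Narasimhan \cite{BN}. Identify $\HH$ with the unit disc $\mathbb D$. Let $w_1,w_2$ be the components of $f_1,f_2$ in one of the two factors. The function
\[
\sup_{\varphi\in\operatorname{Aut}\mathbb D}|\varphi\circ w_1-\varphi\circ w_2|
\]
is a continuous function of the hyperbolic distance between $w_1$ and $w_2$. It is bounded and subharmonic, and it descends to $E$. As $E$ is algebraic, it is constant. It vanishes at $o$, so $f_1=f_2$.

For the last assertion, apply this to the product of the branch with $\{p\}$.
\end{proof}

Let $\{\Psi,x\}$ be the Schwarzian derivative with respect to $\partial_x$. By Lemma \ref{rigid}, $\Phi_x\not\equiv0$. The functions $\{\Phi,x\}$ and $\Phi_y/\Phi_x$ are $\Gamma$-invariant, hence rational. The next lemma is a form of the uniqueness of transverse projective structures; compare \cite{LP}.

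\begin{lem}\label{unique}
Let $\Phi$ be equivariant, and let $\Psi=\chi(\Phi)$ be non-constant on a small open set. If $\{\Psi,x\}$ is rational, then $\chi$ is a M\"obius map.
\end{lem}

\begin{proof}
Let $\mu$ be the Schwarzian derivative of $\chi$, and suppose that $\mu\not\equiv0$. The function $\mu(\Phi)\Phi_x^2=\{\Psi,x\}-\{\Phi,x\}$ is rational. So the closed form $ds=\sqrt{\mu(\Phi)}\,d\Phi$ is algebraic. Locally $\Phi$ is a function of $s$, and
\[
\{\Phi,s\}=\big(\{\Phi,x\}-\{s,x\}\big)/s_x^2
\]
is an algebraic function that is constant on the level curves of $\Phi$. By Lemma \ref{rigid} it is constant.

Hence $\Phi$ is a M\"obius function of $s$ or of $e^{cs}$. So $ds$ is the pull-back by $\Phi$ of a rational form on $\mathbb P^1$ with one or two poles. Continuation along loops in $\cU$ replaces $\Phi$ by $\gamma\Phi$ for an arbitrary $\gamma\in\Gamma$, while $ds$ has finitely many branches. The poles then have finite $\Gamma$-orbits, which is impossible.
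\end{proof}

\subsection{The example}

Take a generic real point $p=(x_0,y_0)\in\cU$ and a point $z^0$ over it. Since the foliation in Theorem \ref{cousin} is real, $\overline{z_1(\bar x,\bar y)}$ is a first integral of it near $p$. Its Schwarzian derivative is rational, so by Lemma \ref{unique} it is a M\"obius function of $z_1$. The values of $z_1$ at real points near $p$ are thus fixed by an anti-M\"obius map, and they lie on a circle.

Choose the coordinate on $\mathbb P^1$ so that this circle is the real line. Then $z_1$ becomes an equivariant function $\zeta$ that is real and finite near $p$, with $\zeta_x(p)\ne0$. For $\psi\in\R[x,y]$ put
\[
\Phi=\zeta-\frac{2\zeta_x^2}{\zeta_{xx}+\psi\zeta_x}
=\frac{\partial_xf_1-\frac12\psi f_1}{\partial_xf_2-\frac12\psi f_2},
\qquad f_2=\zeta_x^{-1/2},\quad f_1=\zeta f_2 .
\]
This is a classical way of producing equivariant functions: a M\"obius transformation of $\zeta$ acts linearly on $(f_1,f_2)$, and so it acts in the same way on $\Phi$.

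Choose a real $c\ne\zeta(p)$ with trivial stabilizer, and put $\Phi_0=c+(x-x_0)^2+(y-y_0)^2$. Let $\psi$ be the Taylor polynomial of order two at $p$ of
\[
\frac{2\zeta_x}{\zeta-\Phi_0}-\frac{\zeta_{xx}}{\zeta_x}.
\]
Then $\Phi$ and $\Phi_0$ have the same 2-jet at $p$. In particular $\Phi$ is equivariant and $z^0$ is free.

The function $\Phi_y/\Phi_x$ is real and rational. So $d\Phi=0$ is defined by a real polynomial form $\omega$ with coprime coefficients. Near $p$, both $\omega$ and $d\Phi$ have isolated zeros, so they differ by a unit. Thus $p$ is a real center of $\omega$. Let $d_0$ be the least integer with $\omega\in\Omega^1_{d_0}$.

By M. Singer's theorem \cite{Si}, a polynomial form $\omega$ has a Liouvillian first integral if and only if $d\omega=\vartheta\wedge\omega$ for a closed rational 1-form $\vartheta$.

\begin{lem}\label{liouville}
The form $\omega$ has no Liouvillian first integral.
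\end{lem}

\begin{proof}
Otherwise $\Psi=\int e^{-\int\vartheta}\omega$ is a local first integral with $\Psi_{xx}/\Psi_x$ rational. By Lemma \ref{unique}, $\Psi=\chi(\Phi)$ with $\chi$ a M\"obius map. The only M\"obius transformations of $\Psi$ that preserve $\Psi_{xx}/\Psi_x$ are the affine ones. So $\Gamma$ fixes $\chi^{-1}(\infty)$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{modular}}

\begin{lem}\label{surface}
Let $(\omega',p')$ be an algebraic pull-back, with Morse first integral $H$ vanishing at $p'$. There is a two-dimensional algebraic germ $Z\subset\{H(q)=H(q')\}$ at $(p',p')$ whose intersection with $\Sigma_1\times\Sigma_2$ has positive dimension. Here $\Sigma_1,\Sigma_2$ are the two branches of $H=0$, in a suitable order.
\end{lem}

\begin{proof}
If one branch, say $\Sigma_1$, is algebraic, take $Z=\Sigma_1\times\Sigma_1$. Suppose that neither is. Let $F,\alpha$ be as in Definition \ref{apb}, and let $h$ be a submersive first integral of $\alpha$ with $h(0)=0$. Then $h\circ F=\chi(H)$ for a non-constant germ $\chi$.

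We have $\chi'(0)\ne0$, since otherwise the Jacobian of $F$ would vanish on $\Sigma_1$. The germ $F$ is finite, since a curve in $F^{-1}(0)$ would be an algebraic branch of $H=0$. So $Z=\{F(q)=F(q')\}$ has pure dimension two and lies in $\{H(q)=H(q')\}$. Both $\Sigma_i$ map into the smooth curve $h=0$. Hence $Z\cap(\Sigma_1\times\Sigma_2)$ is defined in $\Sigma_1\times\Sigma_2$ by one equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
Let $\mathcal X$ be an irreducible component of $\cC(d)$ through $(\omega,p)$. It is defined over $\overline{\mathbb Q}$. Its very general points, namely those on no proper subvariety defined over $\overline{\mathbb Q}$, are dense in the usual topology. They are all conjugate under $\operatorname{Aut}(\C/\overline{\mathbb Q})$.

Conjugation preserves Singer's condition and the degree of $\vartheta$. It also preserves algebraic pull-backs and the degree of the Zariski closure of $Z$. Indeed, the slope of $\alpha$ in Definition \ref{apb} is automatically algebraic, and conjugates of algebraic power series converge. So if one very general point has either property, there is a sequence $(\omega_k,p_k)\to(\omega,p)$ with that property and with bounded degrees. We rule out both kinds of sequence. Constant sequences then give the assertion for $(\omega,p)$ itself.

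\emph{Liouvillian sequences.} Write $\vartheta_k=\lambda_k\nu_k/b_k$, where $\lambda_k\in\C$, the polynomial form $\nu_k$ and the polynomial $b_k$ have bounded degree and norm one, and $\nu_k/b_k$ is closed. Pass to limits $\nu$, $b$ and $\lambda\in\C\cup\{\infty\}$. The form $\nu/b$ is closed and non-zero. If $\lambda$ is finite, then $d\omega=\lambda(\nu/b)\wedge\omega$. Otherwise $\nu\wedge\omega=0$, and $\omega$ has a rational integrating factor. Both contradict Lemma \ref{liouville}.

\emph{Sequences of pull-backs.} We can choose Morse first integrals $H_k$ that converge to $\Phi-c$ on a fixed neighborhood of $p$. To see this, straighten the separatrices, which depend holomorphically on the form, and normalize $H_k$ on a fixed transversal to one of them. Transport along the leaves, as in \cite{MM}, gives convergence near a circle around $p$ in that separatrix. The maximum principle, applied to the Taylor coefficients in the transverse variable, gives convergence near the disc it bounds.

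Let $Z_k$ be the algebraic surfaces of bounded degree given by Lemma \ref{surface}. Fix a small ball $\mathbb B$ around $(p,p)$. Let $Z_k'$ be the union of the irreducible components of $Z_k\cap\mathbb B$ on which $H_k(q)=H_k(q')$. Their volumes are bounded. By Bishop's theorem \cite{Bi}, a subsequence converges to an analytic set $Z'$ of pure dimension two. It lies in $\{\Phi(q)=\Phi(q')\}$. It also lies in a limit of the $Z_k$, which is an algebraic surface. So its branches are algebraic.

The closed analytic subset $Z_k'\cap(\Sigma_{1,k}\times\Sigma_{2,k})$ of $\mathbb B$ has positive dimension at $(p_k,p_k)$. For large $k$ it therefore meets any given small sphere around $(p,p)$. Hence $Z'$ meets $\Sigma_1\times\Sigma_2$ on every such sphere, where $\Sigma_1,\Sigma_2$ are the separatrices of $\omega$ at $p$. These points are not on the diagonal.

So some branch of $Z'$ at $(p,p)$ is not the diagonal. A generic hyperplane through $(p,p)$ cuts from it an algebraic curve germ outside the diagonal. This contradicts Lemma \ref{rigid}.
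\end{proof}

\end{document}
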